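\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof for Clinching Auctions in Two-sided Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Hirai and Sato on
two-sided markets with budgeted buyers and polymatroid constraints. The
theorem provides a mechanism that is incentive compatible for buyers,
individually rational for both sides, strongly budget balanced, and Pareto
optimal. We describe the auction by a decreasing vector of upper bounds on
what the participants may hold. Individual rationality of sellers then
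follows by cancelling trades, and Pareto optimality follows from one
weighted sum of utilities. The proof uses no network flows and no earlier
result on auctions. A final limit argument removes the customary assumption
that valuations lie on a price grid.
\end{abstract}

\section{Introduction}
In an advertising exchange, many publishers sell to many advertisers, and the
advertisers have limited budgets. An auction for such a market has to keep
each buyer within his budget while collecting enough money to compensate
every seller. If both sides are strategic, efficiency is out of reach even
for a single trade~\cite{MS1983}. For truthful sellers there is a positive
answer, which was reached in two steps.
\begin{itemize}
\item[(i)] Dobzinski et al.~\cite{DLN2012} adapted the clinching auction of
Ausubel~\cite{A2004} to public budgets. Goel et al.~\cite{GMP2015,GMP2014}
extended it to one-sided markets with a polymatroid constraint, and proved
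Pareto optimality by analyzing the tight sets of the outcome.
\item[(ii)] Hirai and Sato~\cite{HS2022} treated many sellers, each with his
own polymatroid and reserve price. They obtained incentive compatibility of
buyers, individual rationality, strong budget balance, and Pareto optimality.
\end{itemize}
The proof of (ii) is long. To show that the sellers can be paid, it
constructs a second auction on the edges of the market, analyzes it by
polymatroidal network flows~\cite{LM1982}, and proves that it agrees with the
one-sided auction. For Pareto optimality, it imports the tight-set structure
from (i), and continues with a case analysis and an induction. Our aim is to
replace this whole argument, including the imported parts, by a short one.

\paragraph{Our contribution.}
Each participant has a \emph{cap}, an upper bound on the goods he will hold
at the end. The caps of the others force him to hold a certain amount, his
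\emph{floor}, which is given by a one-line formula. In his turn, a
participant buys up to his floor, and his cap is lowered to a value not below
the floor. Thus caps fall and floors rise until they meet. This is the only
invariant we need, and no residual polymatroid or clinching polytope appears.

To show that the sellers can be paid, we take the final trades of a buyer and
cancel those with sellers whose reserve prices exceed $t$. The result obeys
the caps that were in force at price $t$. Hence it bounds what the buyer had
bought by then, and integration over $t$ shows that he pays at least the
reserve cost of his goods. This paragraph-long argument replaces the second
auction and all of its analysis. For Pareto optimality, we read off from the
auction positive weights for which the outcome maximizes the weighted sum of
utilities.

The proof in~\cite{HS2022} assumes that bids and reserve prices are multiples
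of a given $\varepsilon$. Under this assumption our mechanism is a finite
algorithm, and it also handles concave budgets. One more step gives the
theorem for arbitrary real data.

\paragraph{Related work.}
Our auction is a variant of the polyhedral clinching auction~\cite{GMP2015},
whose unbudgeted predecessor is due to Bikhchandani et al.~\cite{BVSV2011}.
Several ingredients come from Goel et al. The cap, which is allocation plus
demand, is followed geometrically in~\cite{GMP2015}, and is the ``wishful
allocation'' of~\cite{GMP2013}. The closest analysis is~\cite{GMP2014}. It
proves as an invariant that the amount clinched by a buyer is a function of
the caps of the others; we take such a formula as the definition. It also
introduces dropping prices, and uses their tight sets to bound changes of
payments. Our supporting prices are a version of these. Certifying Pareto
optimality by welfare weights is classical; see, e.g.,~\cite{N1960}. Letting
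a seller bid for his own goods is the virtual-buyer device
of~\cite{GLMNP2016,HS2022}.

Among later works, Sato~\cite{S2023} proves liquid welfare guarantees for the
two-sided auction, and quotes its basic properties from~\cite{HS2022}. Hirai
and Sato~\cite{HS2025} treat indivisible goods in one-sided markets through
residual polymatroids. Zhang et al.~\cite{Z2026} study clinching in a
different two-sided model, where the supply comes from a market maker. We
have not found the cancellation argument, or a shorter proof of the theorem,
in the literature.

\paragraph{Organization of this paper.}
Section~\ref{sec:result} states the model and the theorem.
Section~\ref{sec:mechanism} describes the mechanism and establishes its basic
properties. Section~\ref{sec:discussion} comments on the scope of the
argument, and Section~\ref{sec:proofs} contains the remaining proofs.

\paragraph{Notation.}
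We write $\mathbb R_+$ for the nonnegative reals, $a_+:=\max\{a,0\}$,
$S-i:=S\setminus\{i\}$, and $x(S):=\sum_{i\in S}x_i$. Set functions vanish on
$\emptyset$. A function $h:2^V\to\mathbb R$ is \emph{supermodular} if
$h(S)+h(T)\le h(S\cup T)+h(S\cap T)$ for all $S,T\subseteq V$, and
\emph{submodular} if $-h$ is supermodular. The \emph{base polytope} of a
supermodular $h$ is
\[
\mathcal B(h):=\{x\in\mathbb R^V\mid x(S)\ge h(S)\ (S\subseteq V),\
x(V)=h(V)\}.
\]
We use one textbook fact~\cite{F2005,S2003}: for supermodular
$h_1,\dots,h_m$,
\begin{equation}\label{eq:sum}
\mathcal B(h_1+\dots+h_m)=\mathcal B(h_1)+\dots+\mathcal B(h_m).
\end{equation}
Here $\supseteq$ is clear. The converse holds because, by Edmonds' greedy
theorem, the vertices of $\mathcal B(h)$ are exactly the vectors of
increments of $h$ along maximal chains of subsets, and increments are
additive in $h$.

\section{Main result}\label{sec:result}
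We recall the model of~\cite{HS2022}. A market is a bipartite graph $(N,M,E)$
with buyers $N$ and sellers $M\ne\emptyset$, who trade a homogeneous
divisible good along the edges. Let $E_i$ be the set of edges at a node $i$.
Buyer $i$ has a private valuation $v_i\in\mathbb R_+$ per unit, a bid
$v_i'\in\mathbb R_+$, and a public budget $B_i\in\mathbb R_+\cup\{\infty\}$.
Seller $j$ has a public reserve price $\rho_j\in\mathbb R_+$, equal to his
valuation, and a monotone submodular function $f_j:2^{E_j}\to\mathbb R_+$.
His stock is $f_j(E_j)$.

A transaction vector $w\in\mathbb R_+^E$ is \emph{feasible} if
$w(F)\le f_j(F)$ for all $j\in M$ and $F\subseteq E_j$. An \emph{allocation}
$\mathcal A=(w,p,r)$ consists of a feasible $w$, payments $p\in\mathbb R^N$
with $p_i\le B_i$, and revenues $r\in\mathbb R^M$. It gives the utilities
\[
u_i(\mathcal A):=v_iw(E_i)-p_i\quad(i\in N),\qquad
u_j(\mathcal A):=r_j+\rho_j\bigl(f_j(E_j)-w(E_j)\bigr)\quad(j\in M).
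\]
A \emph{mechanism} maps the bids and the public data to an allocation. The
following properties are required on every input.
\begin{itemize}
\item[(ICb)] Whatever the others bid, $v_i'=v_i$ maximizes the utility of
buyer $i$.
\item[(IRb)] A buyer who bids $v_i'=v_i$ has nonnegative utility.
\item[(IRs)] Every seller $j$ has utility at least $\rho_jf_j(E_j)$, that is,
$r_j\ge\rho_jw(E_j)$.
\item[(SBB)] $p(N)=r(M)$.
\item[(PO)] Under truthful bids, the output is \emph{Pareto optimal}: no
allocation $(w',p',r')$ with $p'(N)\ge r'(M)$ is at least as good for all
buyers and sellers and better for one of them.
\end{itemize}

\begin{theorem}[Hirai and Sato~\cite{HS2022}]\label{thm:main}
The five properties {\rm(ICb)}, {\rm(IRb)}, {\rm(IRs)}, {\rm(SBB)}, and
{\rm(PO)} can be achieved by a single mechanism.
\end{theorem}

\section{Clinching Auctions via Caps and Floors}\label{sec:mechanism}
\subsection{Caps and floors}
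We call the elements of $V:=N\cup M$ \emph{agents}, and put
$v_j:=v'_j:=\rho_j$ and $B_j:=\infty$ for $j\in M$. The \emph{holding vector}
$x\in\mathbb R_+^V$ of a feasible $w$ is given by $x_i:=w(E_i)$ for buyers
and $x_j:=f_j(E_j)-w(E_j)$ for sellers. Define $h:=\sum_{j\in M}h_j$, where
\[
h_j(S):=\begin{cases}
f_j(E_j)-f_j(\{ij\in E_j\mid i\notin S\})&\text{if }j\in S,\\
0&\text{otherwise}
\end{cases}\qquad(S\subseteq V).
\]
Thus $h(S)$ is the amount of goods that cannot leave $S$.

\begin{lemma}\label{lem:base}
The function $h$ is nonnegative and supermodular, and $\mathcal B(h)$ is the
set of all holding vectors.
\end{lemma}
\begin{proof}
The first expression in the definition of $h_j$ is nonnegative, monotone, and
supermodular in $S$. The supermodular inequality for $h_j$ follows from this
supermodularity if both sets contain $j$, follows from monotonicity if
exactly one does, and is trivial otherwise. Given $x(V)=f_j(E_j)$, the
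inequalities defining $\mathcal B(h_j)$ say that
\[
0\le x(U)\le f_j(\{ij\in E_j\mid i\in U\})\qquad(U\subseteq V-j).
\]
So $\mathcal B(h_j)$ consists of the feasible ways to divide the stock of $j$
between $j$ and his neighbors. Now apply \eqref{eq:sum}.
\end{proof}

A \emph{cap vector} is a vector $q\in(\mathbb R_+\cup\{\infty\})^V$ with
$q(S)\ge h(S)$ for all $S\subseteq V$. In particular, holding vectors are cap
vectors. The \emph{floor} of agent $i$ under $q$ is
\begin{equation}\label{eq:floor}
\ell_i(q):=\max\{h(S)-q(S-i)\mid i\in S\subseteq V\}.
\end{equation}
It is finite, and $S=\{i\}$ shows that it is nonnegative. Two facts are
immediate from \eqref{eq:floor}.
\begin{itemize}
\item[(F1)] We have $\ell_i(q)\le q_i$, and replacing $q_i$ by any value in
$[\ell_i(q),q_i]$ gives a cap vector.
\item[(F2)] The floor $\ell_i(q)$ does not depend on $q_i$, and $q'\le q$
implies $\ell_i(q')\ge\ell_i(q)$.
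\end{itemize}
We say that $i$ is \emph{settled} under $q$ if $\ell_i(q)=q_i$.

\begin{lemma}\label{lem:settled}
The set $T$ of agents settled under $q$ satisfies $q(T)=h(T)$. Under any cap
vector $q'\le q$, these agents are still settled and have the same caps.
\end{lemma}
\begin{proof}
Call $S$ \emph{tight} if $q(S)=h(S)$. By \eqref{eq:floor}, $T$ is the union
of all tight sets. It is tight, since for tight $S,S'$ we have
\[
h(S\cup S')\ge h(S)+h(S')-h(S\cap S')\ge q(S)+q(S')-q(S\cap S')=q(S\cup S').
\]
For the second claim, $q_i=\ell_i(q)\le\ell_i(q')\le q_i'\le q_i$ holds for
$i\in T$.
\end{proof}

\subsection{Mechanism}
We first work, as in~\cite{HS2022}, on a grid with a fixed step
$\varepsilon>0$. This restriction is lifted in Section~\ref{sec:limit}.

\begin{assumption}\label{ass:grid}
For every agent $i$, the numbers $v_i$ and $v'_i$ lie in
$\{0,\varepsilon,2\varepsilon,\dots\}$.
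\end{assumption}

The auction is given in Algorithm~\ref{alg}, where $(B_i-p_i)/c$ means
$\infty$ if $c=0$ or $B_i=\infty$. We refer to the iteration with value $c$
as \emph{round $c$}. In his turn, an agent buys up to his floor at the price
of the previous round. If he stays, his new cap is what he would hold after
spending the rest of his budget at price $c$. Agent $i$ drops out in round
$v_i'$. Note that the cap of a seller is $\infty$ until he drops out.

\begin{algorithm}[ht]
\caption{Clinching Auction via Caps and Floors}\label{alg}
\begin{algorithmic}[1]
\STATE $x_i:=0$, $p_i:=0$, $q_i:=\infty$ $(i\in V)$. All agents are active.
\FOR{$c=0,\varepsilon,2\varepsilon,\dots$, as long as some agent is active,}
\FOR{each active agent $i$, in a fixed order with buyers before sellers,}
\STATE $p_i:=p_i+(c-\varepsilon)_+\,(\ell_i(q)-x_i)$, and then
$x_i:=\ell_i(q)$.\label{line:buy}
\STATE If $c<v'_i$, then $q_i:=x_i+(B_i-p_i)/c$. Otherwise $q_i:=x_i$, and
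$i$ drops out.\label{line:cap}
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:run}
Throughout Algorithm~\ref{alg}, $q$ is a cap vector and never increases, $x$
and $p$ never decrease, and $p_i\le B_i$ for all $i$. At the end,
$x=q\in\mathcal B(h)$.
\end{lemma}
\begin{proof}
We use induction on the turns. When a turn of $i$ begins, $x_i$ is zero or an
earlier floor of $i$, so $x_i\le\ell_i(q)\le q_i$ by (F1) and (F2). If
$q_i=\infty$, then $c\le\varepsilon$ or $B_i=\infty$, and line~\ref{line:buy}
respects the budget. Otherwise $c>\varepsilon$ and
\[
q_i=x_i+(B_i-p_i)/(c-\varepsilon).
\]
Line~\ref{line:buy} preserves this equation and keeps $x_i\le q_i$, so again
$p_i\le B_i$. In both cases line~\ref{line:cap} assigns a value in
$[\ell_i(q),q_i]$, and (F1) applies. An agent who drops out is settled with
$q_i=x_i$, and remains so. Hence Lemma~\ref{lem:settled} gives $q(V)=h(V)$ at
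the end.
\end{proof}

By Lemmas~\ref{lem:base} and~\ref{lem:run}, the final $x$ is the holding
vector of some feasible $w$. Choose such a $w$ by any fixed rule, discard the
values $p_j$ of the sellers, and put
\begin{equation}\label{eq:revenue}
\sigma:=p(N)-\sum_{j\in M}\rho_jw(E_j),\qquad
r_j:=\rho_jw(E_j)+\sigma/|M|\quad(j\in M).
\end{equation}
Let $\mathcal M_\varepsilon$ be the mechanism that outputs $(w,p,r)$. It
satisfies (SBB) by construction. The incentives of buyers are handled by the
usual argument for clinching auctions.

\begin{proposition}\label{prop:IC}
$\mathcal M_\varepsilon$ satisfies {\rm(ICb)} and {\rm(IRb)}.
\end{proposition}
\begin{proof}
Fix a buyer $i$ and the other bids. The bid $v_i'$ has no effect on the run
until $i$ drops out. So there are amounts $\xi_c\ge0$, independent of $v'_i$,
such that $i$ buys $\xi_c$ in each round $c\le v'_i$ and nothing later. His
utility is $\sum_{c\le v'_i}(v_i-(c-\varepsilon)_+)\,\xi_c$. The terms are
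nonnegative for $c\le v_i$ and nonpositive for $c\ge v_i+\varepsilon$. Thus
the sum is maximum and nonnegative at $v'_i=v_i$.
\end{proof}

The next proposition gives $\sigma\ge0$, and hence (IRs). It is proved in
Section~\ref{sec:IRs}.

\begin{proposition}\label{prop:IRs}
For arbitrary bids, every buyer $i$ pays $p_i\ge\sum_{ij\in E_i}\rho_jw_{ij}$.
\end{proposition}

For (PO), consider an allocation $(w,p,r)$ with holding vector $x$. We say
that a price vector $\theta\in\mathbb R_+^V$ \emph{supports} it if
\begin{itemize}
\item[(a)] $x(T_t)=h(T_t)$ for all $t\ge0$, where
$T_t:=\{i\in V\mid\theta_i\le t\}$, and
\item[(b)] every agent $i$ either has $\theta_i=v_i$, or is a buyer with
$0<\theta_i\le v_i$ and $p_i=B_i$.
\end{itemize}

\begin{proposition}\label{prop:support}
Under truthful bids, the output of $\mathcal M_\varepsilon$ is supported by
some $\theta$.
\end{proposition}

\begin{lemma}\label{lem:PO}
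For arbitrary real valuations, a supported allocation with $p(N)=r(M)$ is
Pareto optimal.
\end{lemma}

Both are proved in Section~\ref{sec:PO}. Together with
Propositions~\ref{prop:IC} and~\ref{prop:IRs}, they establish
Theorem~\ref{thm:main} under Assumption~\ref{ass:grid}.

\subsection{Example}
We run the auction with $\varepsilon=1$ on an instance from~\cite{HS2022}.
Two buyers have valuation $3$ and budgets $12$ and $11$. Two sellers have
reserve price $1$ and stocks $7$ and $8$, which they may divide freely among
the buyers. The sellers drop out in round~$1$ and keep nothing. From then on,
the floor of each buyer is $15$ minus the cap of the other.
\begin{center}
\begin{tabular}{c|c|ccc|ccc}
round&price&$x_1$&$p_1$&$q_1$&$x_2$&$p_2$&$q_2$\\\hline
$1$&$0$&$0$&$0$&$12$&$0$&$0$&$11$\\
$2$&$1$&$4$&$4$&$8$&$7$&$7$&$9$\\
$3$&$2$&$6$&$8$&$6$&$9$&$11$&$9$
\end{tabular}
\end{center}
The buyers receive the same amounts and pay the same as in~\cite{HS2022}. The
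surplus is $\sigma=4$, and the revenues are $9$ and $10$. The prices
$\theta=3$ for buyers and $\theta=1$ for sellers support the outcome. If
buyer~$2$ had valuation $5$, the outcome and $\theta$ would be unchanged, and
he would fall under the second alternative of~(b).

\section{Discussion}\label{sec:discussion}
The order of turns matters in one place. Buyers move before sellers, so a
buyer reacts to the departure of seller $j$ only in the next round, when the
price has reached $\rho_j$. We close with three comments on the scope of the
proof.
\begin{itemize}
\item Each turn needs one submodular function minimization, namely
\eqref{eq:floor}, and finding $w$ is one polymatroid intersection
problem~\cite{S2003}. There are $1+\max_iv_i'/\varepsilon$ rounds. As
in~\cite{HS2022}, this is not polynomial in the input length.
\item Off the grid, a fixed step does not suffice. With $\varepsilon=1$, a
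single rich buyer of valuation $1.2$ does not trade with a single seller of
reserve price $1.1$. Our mechanism for real data is therefore a limit as
$\varepsilon\to0$, and this step is an existence proof only.
\item Any division of $\sigma$ into nonnegative shares may replace the equal
one in \eqref{eq:revenue}. The second auction of~\cite{HS2022} was also
designed to share revenue more fairly, as the trades occur. That question is
separate from Theorem~\ref{thm:main}, and we do not reprove the results on
that auction.
\end{itemize}

\section{Proofs}\label{sec:proofs}
In this section, $x$ and $p$ denote final values.

\subsection{Proof of Proposition~\ref{prop:IRs}}\label{sec:IRs}
Fix a buyer $i$ and a real $t\ge0$, and let
$D_t:=\{ij\in E_i\mid\rho_j>t\}$. Consider the last turn of $i$ whose price
$(c-\varepsilon)_+$ is at most $t$; it exists because of round $0$. Let $q$
be the cap vector when this turn begins. Since buyers move first, any seller
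$j$ who has already dropped out satisfies $\rho_j\le c-\varepsilon\le t$. So
all sellers with $\rho_j>t$ have cap $\infty$.

Cancel the trades on $D_t$, that is, set $w$ to zero there. The result is
feasible, and its holding vector $x'$ exceeds $x$ only at sellers with
$\rho_j>t$. As $x\le q$ by Lemma~\ref{lem:run}, we get $x'\le q$. By (F2) and
(F1),
\[
\ell_i(q)\le\ell_i(x')\le x'_i=x_i-w(D_t).
\]
The left side is what $i$ buys at prices at most $t$. Hence he buys at least
$w(D_t)$ at prices above $t$. His payment is the integral over $t$ of the
amount bought at prices above $t$, so
\[
p_i\ge\int_0^\infty w(D_t)\,dt=\sum_{ij\in E_i}\rho_jw_{ij}.
\]
This proves the proposition.\qed

\subsection{Proof of Proposition~\ref{prop:support} and
Lemma~\ref{lem:PO}}\label{sec:PO}

\begin{proof}[Proof of Proposition~\ref{prop:support}]
Let $\theta_i$ be the first round at the end of which $i$ is settled. Then
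$\theta_i\le v_i$, since $i$ drops out in round $v_i$. By
Lemmas~\ref{lem:settled} and~\ref{lem:run}, a settled agent stays settled,
and his cap equals his final holding. Thus $T_t$ is the set of settled agents
at the end of the last round $c\le t$, and Lemma~\ref{lem:settled} gives~(a).

For (b), suppose that $\theta_i<v_i$. At the end of round $\theta_i$, agent
$i$ is active, and his cap is finite because it equals his floor. So
$\theta_i>0$, he is a buyer, and reaching the cap at price $\theta_i$ costs
exactly his remaining budget. In his next turn, the price is $\theta_i$ and
his floor still equals this cap. Hence $p_i=B_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:PO}]
Let $\theta$ support $\mathcal A=(w,p,r)$, and let $\mathcal A'=(w',p',r')$
be an allocation with $p'(N)\ge r'(M)$. Let $\Delta:=x'-x$ be the difference
of the holding vectors. Put $\mu_i:=p_i'-p_i$ for buyers and
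$\mu_j:=r_j-r_j'$ for sellers. Then every agent $i$ gains
$u_i(\mathcal A')-u_i(\mathcal A)=v_i\Delta_i-\mu_i$. We have $\Delta(V)=0$
and $\Delta(T_t)\ge0$ by Lemma~\ref{lem:base} and~(a). Therefore
\begin{equation}\label{eq:key}
\sum_{i\in V}\theta_i\Delta_i=\int_0^\infty\Delta(V\setminus T_t)\,dt
\le0\le p'(N)-r'(M)=\mu(V).
\end{equation}
Define $\lambda_i:=1$ if $\theta_i=v_i$, and $\lambda_i:=\theta_i/v_i$
otherwise. By (b), $0<\lambda_i\le1$. Moreover $\lambda_i<1$ occurs only if
$p_i=B_i$, and then $\mu_i\le0$. So $\lambda_i\mu_i\ge\mu_i$ for all $i$, and
\[
\sum_{i\in V}\lambda_i\bigl(u_i(\mathcal A')-u_i(\mathcal A)\bigr)
\le\sum_{i\in V}\theta_i\Delta_i-\mu(V)\le0.
\]
Since the weights are positive, if one agent gains, then another loses.
\end{proof}

\begin{remark}[Concave budgets]
Under Assumption~\ref{ass:grid}, the proof also covers the extension
in~\cite{GMP2014,HS2022} to constraints $p_i\le\phi_i(w(E_i))$, where
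$\phi_i:\mathbb R_+\to\mathbb R_+$ is concave and nondecreasing with
$\phi_i(0)=0$. In line~\ref{line:cap}, give a buyer who stays the cap
$\sup\{z\ge x_i\mid p_i+c(z-x_i)\le\phi_i(z)\}$, computed from the current
$x_i$ and $p_i$. This set is a closed interval starting at $x_i$. The next
purchase moves along the same line within the interval, and a larger slope
$c$ can only shrink the interval. So Lemma~\ref{lem:run} holds with the new
constraint, and Propositions~\ref{prop:IC} and~\ref{prop:IRs} are unaffected.

For $\theta_i<v_i$, the proof of Proposition~\ref{prop:support} now yields
$\phi_i(z)<p_i+\theta_i(z-x_i)$ for all $z>x_i$, in place of $p_i=B_i$.
Suppose that nobody loses in $\mathcal A'$. If $\theta_i<v_i$ and
$\Delta_i>0$, this inequality gives $\mu_i<\theta_i\Delta_i$. Otherwise
$\mu_i\le v_i\Delta_i\le\theta_i\Delta_i$, where the first inequality is
strict if $i$ gains. By \eqref{eq:key}, nobody gains.
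\end{remark}

\subsection{Proof of Theorem~\ref{thm:main} for real valuations}
\label{sec:limit}
For a positive integer $k$, let $\mathcal M^k$ round all bids and reserve
prices up to multiples of $1/k$ and then apply $\mathcal M_{1/k}$. On a fixed
input, the outputs are bounded in $k$, since $w$ is feasible,
$0\le p_i\le(v'_i+1)h(V)$, and $0\le r_j\le p(N)$. Fix one nonprincipal
ultrafilter on the positive integers, to be used for all inputs, and say that
a statement holds for \emph{most} $k$ if it holds on a member of it. Let
$\mathcal M$ output the limit of the outputs of $\mathcal M^k$ along this
ultrafilter.

Let $v^k$ be the rounded valuations, so that $v^k\to v$. Feasibility, the
budget constraints, (ICb), (IRb), (IRs), and (SBB) consist of weak
inequalities between continuous functions of the valuations and of the
outputs on one or two inputs. They hold for $\mathcal M^k$ with $v^k$, and
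hence for $\mathcal M$ with $v$.

For (PO), let the bids be truthful, and let $\theta^k$ support the output of
$\mathcal M^k$ with respect to $v^k$. Choose $\delta>0$ not exceeding any
positive $v_i$ $(i\in V)$, and raise to $\delta$ every entry of $\theta^k$
that lies in $(0,\delta)$. This creates no new set $T_t$, so (a) is kept. So
is (b), because $v_i^k>0$ implies $v^k_i\ge\delta$. Let $\theta$ be the limit
of $\theta^k$ along the ultrafilter. For each agent, one alternative of (b)
holds for most $k$, and it passes to the limit because positive entries are
at least $\delta$. For (a), let $T=T_t$ be a level set of $\theta$ other than
$\emptyset$ and $V$, for which (a) is trivial. For most $k$, the entries of
$\theta^k$ in $T$ are smaller than those outside $T$. For these $k$, the
holding vector of $\mathcal M^k$ satisfies $x^k(T)=h(T)$, and so does the
limit. Thus $\theta$ supports the output of $\mathcal M$, and
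Lemma~\ref{lem:PO} gives (PO).\qed

\begin{thebibliography}{99}\small
\bibitem{A2004} L.~M. Ausubel. An efficient ascending-bid auction for
multiple objects. \emph{American Economic Review}, 94:1452--1475, 2004.

\bibitem{BVSV2011} S.~Bikhchandani, S.~de~Vries, J.~Schummer, and R.~V.
Vohra. An ascending Vickrey auction for selling bases of a matroid.
\emph{Operations Research}, 59:400--413, 2011.

\bibitem{DLN2012} S.~Dobzinski, R.~Lavi, and N.~Nisan. Multi-unit auctions
with budget limits. \emph{Games and Economic Behavior}, 74:486--503, 2012.

\bibitem{F2005} S.~Fujishige. \emph{Submodular Functions and Optimization},
2nd edition. Elsevier, 2005.

\bibitem{GLMNP2016} G.~Goel, S.~Leonardi, V.~Mirrokni, A.~Nikzad, and
R.~Paes~Leme. Reservation exchange markets for internet advertising. In
\emph{Proc. ICALP}, 2016.

\bibitem{GMP2013} G.~Goel, V.~Mirrokni, and R.~Paes~Leme. Clinching auctions
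with online supply. In \emph{Proc. SODA}, 2013. arXiv:1210.1456.

\bibitem{GMP2014} G.~Goel, V.~Mirrokni, and R.~Paes~Leme. Clinching auctions
beyond hard budget constraints. In \emph{Proc. EC}, 2014. arXiv:1404.5000.

\bibitem{GMP2015} G.~Goel, V.~Mirrokni, and R.~Paes~Leme. Polyhedral
clinching auctions and the AdWords polytope. \emph{Journal of the ACM},
62(3), 2015. arXiv:1201.0404.

\bibitem{HS2022} H.~Hirai and R.~Sato. Polyhedral clinching auctions for
two-sided markets. \emph{Mathematics of Operations Research}, 47:259--285,
2022. We follow the version arXiv:1708.04881.

\bibitem{HS2025} H.~Hirai and R.~Sato. Polyhedral clinching auctions for
indivisible goods. \emph{ACM Transactions on Economics and Computation},
13(1), 2025. arXiv:2303.00231.

\bibitem{LM1982} E.~L. Lawler and C.~U. Martel. Computing maximal
``polymatroidal'' network flows. \emph{Mathematics of Operations Research},
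7:334--347, 1982.

\bibitem{MS1983} R.~B. Myerson and M.~A. Satterthwaite. Efficient mechanisms
for bilateral trading. \emph{Journal of Economic Theory}, 29:265--281, 1983.

\bibitem{N1960} T.~Negishi. Welfare economics and existence of an equilibrium
for a competitive economy. \emph{Metroeconomica}, 12:92--97, 1960.

\bibitem{S2023} R.~Sato. Polyhedral clinching auctions with a single sample.
arXiv:2302.03458, 2023.

\bibitem{S2003} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and
Efficiency}. Springer, 2003.

\bibitem{Z2026} C.~Zhang, Y.~Li, E.~Shi, M.~Zhang, L.~Xia, and Q.~Han.
Sybil-proofness of generalized adaptive clinching and implications for
blockchain mechanism design. arXiv:2610.36629, 2026.
\end{thebibliography}
\end{document}
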